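\documentclass[12pt]{article}
\usepackage[top=1in, bottom=1in, left=1in, right=1in]{geometry}
\usepackage{amssymb,bm,amsmath,amsthm}
\usepackage{hyperref}
\hypersetup{pdfborder=0 0 0}

\newtheorem{theorem}{{\sc Theorem}}[section]
\newtheorem{lemma}[theorem]{{\sc Lemma}}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\veps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{On the low-frequency blow-up of second-harmonic transmission eigenfunctions: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cakoni, Hovsepyan, Lassas and Vogelius proved that a one-dimensional nonlinear medium, probed at a small frequency $\omega$, can confine the second harmonic only if the fields inside it are at least of size $1/|\omega|^2$. They obtained the same result for radial fields in a ball. Their proof uses Fredholm theory and a Lyapunov--Schmidt reduction. We give a proof of about one page, based on Taylor's formula and a test function with explicit initial data. It yields the full theorem with explicit constants, and under weaker assumptions on the coefficients.
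\end{abstract}

\section{Introduction}

An optical medium with a quadratic nonlinearity converts part of a wave of frequency $\omega$ into a wave of frequency $2\omega$ \cite{boyd}. In the scalar model derived in \cite{CHLV}, the amplitudes $u_1$ and $u_2$ of these waves solve a pair of coupled Helmholtz equations in the region $D$ occupied by the medium. If no $2\omega$ wave is seen outside $D$, then $u_2$ has zero Cauchy data, and one is led to the problem
\begin{equation} \label{system}
\begin{cases}
\Delta u_1 + \omega^2 q u_1 = -\omega^2 \chi_1 u_2 \overline{u}_1 \hspace{0.5in} &\text{in } D
\\[.05in]
\Delta u_2 + 4\omega^2 q u_2 = -\omega^2 \chi_2 u_1^2 &\text{in } D
\\[.05in]
u_2 = \partial_\nu u_2 = 0 &\text{on } \partial D.
\end{cases}
\end{equation}
Here $q$ is the permittivity and $\chi_1,\chi_2$ are the nonlinear susceptibilities. The frequencies at which \eqref{system} has a nonzero solution are called \emph{generalized transmission eigenvalues}.

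These eigenvalues were introduced by Cakoni, Hovsepyan, Lassas and Vogelius \cite{CHLV}. Their linear counterparts are surveyed in \cite{CV}, and the direct scattering problem with small data is analyzed in \cite{DM}. The main theorem of \cite{CHLV} (Theorem 2.4 there) concerns $D=(0,1)$ and $\chi_2>0$. It shows that an eigenfunction belonging to a small eigenvalue $\omega\neq0$ has norm at least $c/|\omega|^2$. For positive constant coefficients, Ayala, Blanco, Cakoni, Hovsepyan and Vogelius \cite{ABCHV} have since given a computer-assisted proof that eigenfunctions of this size exist. They quote the lower bound from \cite{CHLV}, and we know of no other proof of it.

The argument in \cite{CHLV} first shows that the linearized system is Fredholm of index zero. It then reduces \eqref{system} to two equations in two unknowns by the contraction principle. Finally, it compares these equations with their limit at $\omega=0$, which requires control of the $\omega$-dependence of the kernel, of the projections and of the norm of the partial inverse.

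In this paper we prove the theorem without any of these steps. Once a solution is given, the first equation of \eqref{system} bounds $|u_1''|$ by $|u_1|$ times a coefficient that is small in $L^1$ under the hypothesis of the theorem. So $u_1$ itself is close to its tangent line, and that line tells us which test function to use in the second equation.

We retain three ideas from \cite{CHLV}. The orthogonality relation \eqref{orth} below appears in Section 3 there, where it rules out real-valued $u_1$. Solutions of the linear equation are compared with affine functions in Lemma A.1 there. Our Lemma~\ref{LEM affine} is an explicit counterpart of Lemma 5.4 there, which is proved by elimination and compactness. What we add is the direct estimate for the solution of the nonlinear equation and the formula for the test function. No result of \cite{CHLV} is used in our proofs. The problem with a force term, also studied in \cite{CHLV}, is not considered here.

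\section{Setting of the Problem and the Main Results}

From now on $D=(0,1)$. All function spaces consist of complex-valued functions on $D$, and $\|\cdot\|_p$ denotes the $L^p$-norm. We assume that
\begin{equation} \label{assumptions}
q,\chi_1,\chi_2\in L^\infty, \qquad \chi_2\geq 0 \ \text{ a.e.}, \qquad \int_D\chi_2\,dx>0,
\end{equation}
and we set
\[
Q=\|q\|_\infty, \qquad\qquad M=\|\chi_1\|_\infty+\|\chi_2\|_\infty .
\]
This includes the setting of \cite{CHLV}, where in addition the coefficients are real, $q\in C^1[0,1]$, $Q>0$ and $\chi_2>0$ a.e.

\subsection{Small eigenvalues in the 1-D case}

Let $X=H^2\times L^2$, with $\|\bm{u}\|_X^2=\|u_1\|_{H^2}^2+\|u_2\|_{2}^2$ for $\bm{u}=(u_1,u_2)$. In \cite{CHLV} the weak form of \eqref{system} is written as an operator equation $T_\omega(\bm{u})=0$ in $X$. Taking the two components of the test function separately, this equation reads as follows.

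\begin{definition}
For $\omega\in\CC$ and $\bm{u}\in X$, we write $T_\omega(\bm{u})=0$ if
\begin{gather}
u_1''+\omega^2qu_1=-\omega^2\chi_1u_2\overline{u}_1 \qquad \text{a.e. in } D, \label{eq1}
\\[.05in]
\int_D u_2\,(\phi''+4\omega^2q\phi)\,dx+\omega^2\int_D\chi_2u_1^2\phi\,dx=0 \qquad \forall\ \phi\in H^2. \label{eq2}
\end{gather}
\end{definition}

Consider the probability measure $d\mu=\chi_2\,dx/\|\chi_2\|_1$. Let $K=K(\chi_2)$ be the least constant such that
\begin{equation} \label{K}
\|\ell\|_\infty\leq K\Big(\int_D|\ell|^2\,d\mu\Big)^{1/2} \qquad \text{for all affine } \ell: D \to \CC.
\end{equation}
It is finite because \eqref{K} compares two norms on a two-dimensional space. The choice $\ell=1$ shows that $K\geq1$.

\begin{theorem} \label{THM main}
Assume \eqref{assumptions}. If $0\neq\omega\in\CC$, $0\neq\bm{u}\in X$ and $T_\omega(\bm{u})=0$, then
\begin{equation} \label{main estimate}
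\veps:=|\omega|^2\big(4Q+\|\chi_1u_2\|_1\big)\geq\frac{1}{42K^3}.
\end{equation}
In particular, $T_\omega(\bm{u})\neq0$ whenever $0\neq\bm{u}\in X$ and
\begin{equation} \label{smallness}
0<|\omega|^2\leq\frac{c_Q(\chi_2)}{M(1+M\|\bm{u}\|_X)},
\qquad \text{where} \quad
c_Q(\chi_2)=\frac{\|\chi_2\|_\infty}{42K^3(1+4Q)}.
\end{equation}
\end{theorem}

\noindent The constant $c_Q(\chi_2)$ depends only on $Q$ and $\chi_2$, so the second assertion is \cite[Theorem 2.4]{CHLV}. The proof is given in Section~\ref{SECT proof}.

\begin{remark}
\normalfont
Let $m$ and $\sigma^2$ be the mean and variance of $\mu$. For $\ell=a+s(x-m)$ we have $\int_D|\ell|^2d\mu=|a|^2+\sigma^2|s|^2$, so the Cauchy--Schwarz inequality and its equality case give
\[
K^2=1+\sigma^{-2}\max\{m,1-m\}^2 .
\]
For constant $\chi_2$ we get $K=2$ and $c_Q(\chi_2)=\chi_2/(336(1+4Q))$. This is the linear dependence on $\chi_2$ noted in \cite[Remark 2.5]{CHLV}.
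\end{remark}

The estimate \eqref{main estimate} also shows that the blow-up already occurs in the $L^1$-norm of the second harmonic:

\begin{corollary}
Assume \eqref{assumptions}. If $\omega\neq0$ and $336K^3Q|\omega|^2\leq1$, then every nonzero solution of $T_\omega(\bm{u})=0$ satisfies
\[
M\|\bm{u}\|_X\geq\|\chi_1u_2\|_1\geq\frac{1}{84K^3|\omega|^2}.
\]
\end{corollary}

\subsection{Small eigenvalues in the 3-D radially symmetric case}

Consider \eqref{system} in the unit ball of $\RR^3$, with radial coefficients and radial fields. Following \cite{CHLV}, let $x\in(0,1)$ be the radius, and let $u_1,u_2$ now denote the fields multiplied by $x$. Put $H^2_\diamond=\{f\in H^2: f(0)=0\}$ and $X_\diamond=H^2_\diamond\times L^2$. For $\bm{u}\in X_\diamond$, the weak formulation $T^\diamond_\omega(\bm{u})=0$ of \cite{CHLV} reads
\begin{gather}
u_1''+\omega^2qu_1=-\frac{\omega^2}{x}\chi_1u_2\overline{u}_1 \qquad \text{a.e. in } D, \label{rad1}
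\\[.05in]
\int_D u_2\,(\phi''+4\omega^2q\phi)\,dx+\omega^2\int_D\chi_2u_1^2\phi\,\frac{dx}{x}=0 \qquad \forall\ \phi\in H^2_\diamond. \label{rad2}
\end{gather}

\begin{theorem} \label{THM radial}
Theorem~\ref{THM main} remains true for $T^\diamond_\omega$ and $X_\diamond$, with $42K^3$ replaced by $14$ in \eqref{main estimate} and \eqref{smallness}.
\end{theorem}

\noindent This recovers the radial form of the main theorem, stated in \cite[Theorem 2.9]{CHLV}. Here the lower bound for $\veps$ does not depend on $\chi_2$ at all. The proof is given in Section~\ref{SECT radial}.

\section{Proof of Theorem~\ref{THM main}} \label{SECT proof}

Beyond calculus, we use only the solvability of linear initial value problems (see e.g. \cite{zettl}): for $g\in L^2$, the equation $\phi''+4\omega^2q\phi=g$ has a solution $\phi\in H^2$ with any prescribed values of $\phi(0)$ and $\phi'(0)$.

\subsection{The main idea and an auxiliary lemma}

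For $\omega\neq0$, equation \eqref{eq2} implies
\begin{equation} \label{orth}
\int_D u_1^2\,z\,d\mu=0 \qquad \text{for all } z\in H^2 \text{ with } z''+4\omega^2qz=0.
\end{equation}
We will see that both $u_1$ and $z$ are nearly affine when $\veps$ is small. For affine functions, the next lemma shows that such a relation fails by a definite amount.

\begin{lemma} \label{LEM affine}
Let $\ell$ be an affine function with real slope and $\int_D|\ell|^2d\mu=1$. Let $b$ be the constant $\Im\ell$. Then the affine function $p=1-2ib\,\overline{\ell}$ satisfies
\[
\Re\int_D\ell^2p\,d\mu=1 \qquad \text{and} \qquad \|p\|_\infty\leq3K.
\]
\end{lemma}

\begin{proof}
We have $\ell^2p=\ell^2-2ib|\ell|^2\ell$, and therefore
\[
\Re(\ell^2p)=|\ell|^2-2b^2+2b^2|\ell|^2 .
\]
The $\mu$-integral of the right-hand side is $1$. Since $b^2\leq\int_D|\ell|^2d\mu=1$, inequality \eqref{K} gives $\|p\|_\infty\leq1+2K\leq3K$.
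\end{proof}

\subsection{Concluding the proof of Theorem~\ref{THM main}}

Let $\omega\neq0$, $\bm{u}\neq0$ and $T_\omega(\bm{u})=0$. Then $u_1\neq0$. Indeed, if $u_1=0$, then \eqref{eq2} with $\phi''+4\omega^2q\phi=\overline{u}_2$ gives $u_2=0$ as well. Since $K\geq1$, in proving \eqref{main estimate} we may assume that $\veps\leq1/2$.

Let $f$ be either a constant multiple of $u_1$ or a solution of $f''+4\omega^2qf=0$. In both cases $\|f''\|_1\leq\veps\|f\|_\infty$; in the first case this follows from \eqref{eq1}. By Taylor's formula, the tangent line $\ell_f(x)=f(0)+f'(0)x$ satisfies
\begin{equation} \label{taylor}
|f(x)-\ell_f(x)|=\Big|\int_0^x(x-t)f''(t)\,dt\Big|\leq x\,\|f''\|_1 .
\end{equation}
Thus $\|f-\ell_f\|_\infty\leq\veps\|f\|_\infty$. As $\veps\leq1/2$, it follows that
\begin{equation} \label{near affine}
\|f\|_\infty\leq2\|\ell_f\|_\infty \qquad \text{and} \qquad \|f-\ell_f\|_\infty\leq2\veps\|\ell_f\|_\infty .
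\end{equation}

In particular $\ell_{u_1}\neq0$. We can therefore choose a complex multiple $v$ of $u_1$ whose tangent line $\ell=\ell_v$ has real slope and satisfies $\int_D|\ell|^2d\mu=1$. Take $p$ from Lemma~\ref{LEM affine}, and let $z$ be the solution of $z''+4\omega^2qz=0$ with $\ell_z=p$. By \eqref{orth}, $\int_Dv^2z\,d\mu=0$. Writing $v=\ell+(v-\ell)$ and $z=p+(z-p)$, expanding the product $v^2z$ and using \eqref{near affine}, we obtain
\begin{equation} \label{final}
1=\Re\int_D(\ell^2p-v^2z)\,d\mu
\leq\big[(1+2\veps)^3-1\big]\,\|\ell\|_\infty^2\,\|p\|_\infty
\leq14\veps\cdot K^2\cdot3K .
\end{equation}
In the last step we used $(1+t)^3-1\leq7t$ for $0\leq t\leq1$. This proves \eqref{main estimate}.

Finally, $\|\chi_1u_2\|_1\leq M\|\bm{u}\|_X$ and $\|\chi_2\|_\infty\leq M$. Hence \eqref{smallness} implies
\begin{equation} \label{deduce}
\veps<(1+4Q)\,|\omega|^2\,(1+M\|\bm{u}\|_X)\leq\frac{(1+4Q)\,c_Q(\chi_2)}{M}\leq\frac{1}{42K^3},
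\end{equation}
which is incompatible with \eqref{main estimate}. This proves the second assertion. \qed

\begin{remark}
\normalfont
The argument also applies to the dispersive media of \cite[Remark 2.1]{CHLV}. Since $\omega$ is fixed throughout, the coefficients may depend on it, and the two equations may contain different functions $q$, both bounded by $Q$. Suppose further that $\chi_2$ in \eqref{eq2} is replaced by $\chi_2+\eta$, with $\eta\in L^\infty$ complex-valued, while $\mu$ and $K$ are unchanged. As $\|v\|_\infty\leq2K$ and $\|z\|_\infty\leq6K$, we then have $|\int_Dv^2z\,d\mu|\leq24K^3\|\eta\|_1/\|\chi_2\|_1$. If this bound is at most $1/2$, then \eqref{main estimate} holds with $84$ in place of $42$.
\end{remark}

\section{Proof of Theorem~\ref{THM radial}} \label{SECT radial}

Here all tangent lines are multiples of $x$, so Lemma~\ref{LEM affine} is not needed. Let $\omega\neq0$, $\bm{u}\neq0$ and $T^\diamond_\omega(\bm{u})=0$. As before (now taking $\phi(0)=0$) we have $u_1\neq0$, and we may assume that $\veps\leq1/2$.

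Let $f\in H^2_\diamond$ be either a constant multiple of $u_1$ or a solution of $f''+4\omega^2qf=0$. By \eqref{taylor} the function $f/x$ is bounded. Using \eqref{rad1} in the first case, we get
\[
\|f/x-f'(0)\|_\infty\leq\|f''\|_1\leq\veps\|f/x\|_\infty,
\qquad \text{hence} \qquad
\|f/x-f'(0)\|_\infty\leq2\veps|f'(0)|.
\]
In particular $u_1'(0)\neq0$. Put $v=u_1/u_1'(0)$, and let $z$ solve $z''+4\omega^2qz=0$ with $z(0)=0$ and $z'(0)=1$. Then $|v^2z/x^3-1|\leq(1+2\veps)^3-1\leq14\veps$ in $D$. By \eqref{rad2} with $\phi=z$,
\[
0<\int_D\chi_2x^2\,dx=\int_D\chi_2x^2\Big(1-\frac{v^2z}{x^3}\Big)dx\leq14\veps\int_D\chi_2x^2\,dx .
\]
Thus $\veps\geq1/14$. The second assertion follows from \eqref{deduce} with $14$ in place of $42K^3$. \qed

\end{document}
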